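\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{enumitem}
\usepackage[T1]{fontenc}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\HT}{\operatorname{ht}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\citestacks}[1]{\cite[Tag \texttt{#1}]{stacks}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Rem}[Thm]{Remark}
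\newtheorem{Ques}[Thm]{Question}

\title{The converse of Artin approximation for Noetherian pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Popescu's theorem, a Noetherian Henselian pair $(A,I)$ with regular completion map has the approximation property.
Rotthaus proved the converse when $I$ is maximal.
We show that the converse is false in general, already for a principal ideal in a two-dimensional regular local ring,
and that it is true whenever $A/I$ is quasi-excellent.
For a countable ring $R$, it holds for all pairs with $A/I\cong R$ exactly when Grothendieck's lifting problem for G-rings has a positive answer over $R$.
We also determine all Noetherian pairs with the strong approximation property, which answers a question of Moret-Bailly.
\end{abstract}

\maketitle

\section{Introduction}

The problem of deciding when formal solutions of polynomial equations can be approximated by true ones goes back to Artin \cite{Art69};
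see \cite{Ron18} for a survey.
In this article a \emph{pair} $(A,I)$ consists of a Noetherian ring and an ideal,
$A^\wedge$ denotes the $I$-adic completion,
and a \emph{system} over $A$ is a finite set of polynomial equations with coefficients in $A$.

\begin{Def}
A pair $(A,I)$ has the \emph{approximation property} if, for every system over $A$ and every $c\geq 1$,
each solution in $A^\wedge$ is congruent modulo $I^cA^\wedge$ to a solution in $A$.

It has the \emph{strong approximation property} if, for every system over $A$ and every $c\geq 1$,
there is an $N\geq c$ such that each solution in $A/I^N$ is congruent modulo $I^c$ to a solution in $A$.
\end{Def}

Popescu \cite{Pop86} proved that $(A,I)$ has the approximation property if it is Henselian and $A\to A^\wedge$ is regular.
The first hypothesis is easily seen to be necessary.

\begin{Ques}\label{ques:main}
\leavevmode
\begin{enumerate}[label=$(\alph*)$]
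\item\label{q:weak} If $(A,I)$ has the approximation property, must $A\to A^\wedge$ be regular?
\item\label{q:strong} Which pairs have the strong approximation property?
\end{enumerate}
\end{Ques}

For a local ring and its maximal ideal both answers are classical.
Rotthaus \cite{Rot90} showed that the approximation property forces the ring to be excellent,
and Pfister and Popescu \cite{PP75} showed that the two properties are equivalent.
For general pairs, as far as we know, \ref{q:weak} has not been decided.
Concerning \ref{q:strong}, Popescu \cite{Pop86} asked whether the hypotheses of his theorem give strong approximation,
and Spivakovsky \cite{Spi94} found a counterexample.
Moret-Bailly then proved that strong approximation forces $A$ to be semilocal and Henselian, provided $I$ lies in no minimal prime.
He left open what happens for a non-maximal ideal in an excellent Henselian local ring \cite[\S 4.2]{MB07}.

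We answer both parts of Question \ref{ques:main}. The answer to \ref{q:weak} is negative.

\begin{Thm}[=Corollary \ref{cor:example}]\label{thm:example0}
For every prime $p$ there are a two-dimensional regular local $\bF_p$-algebra $A$ and a principal ideal $I$
such that $(A,I)$ has the approximation property and $A\to A^\wedge$ is not regular.
There is also such a pair with $A$ a three-dimensional regular local $\bQ$-algebra.
\end{Thm}

The failure is governed by Grothendieck's lifting problem \cite[Remarque 7.4.8]{EGA},
which asks whether good formal fibers pass from $S/J$ to a $J$-adically complete ring $S$.

\begin{Thm}\label{thm:criterion}
Let $R$ be a Noetherian ring. Consider the following conditions.
\begin{enumerate}[label=$(\roman*)$]
\item\label{c:qe} $R$ is quasi-excellent.
\item\label{c:lift} Every Noetherian ring $S$ that is complete for an ideal $J$ with $S/J\cong R$ is a G-ring.
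\item\label{c:conv} For every pair $(A,I)$ with the approximation property and $A/I\cong R$, the map $A\to A^\wedge$ is regular.
\end{enumerate}
Then \ref{c:qe}$\Rightarrow$\ref{c:lift}$\Rightarrow$\ref{c:conv}.
If $R$ is countable, then \ref{c:lift} and \ref{c:conv} are equivalent.
If $R$ is countable and semilocal, then all three conditions are equivalent.
\end{Thm}

The implication \ref{c:qe}$\Rightarrow$\ref{c:lift} is due to Gabber \cite{KS21}.
We do not know whether \ref{c:conv} implies \ref{c:lift} for uncountable $R$.
On the positive side we obtain the following extension of Rotthaus's theorem.

\begin{Thm}[=Corollary \ref{cor:qe}]
Let $(A,I)$ be a pair with $A/I$ quasi-excellent.
Then $(A,I)$ has the approximation property if and only if it is Henselian and $A$ is quasi-excellent.
\end{Thm}

The answer to \ref{q:strong} needs no hypothesis on the pair.
It says that, up to $I$-power torsion and finite products, the classical examples are the only ones.

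\begin{Thm}[=Theorem \ref{thm:strong}]
A pair $(A,I)$ has the strong approximation property if and only if
$A/A[I^\infty]$ is a finite product of excellent Henselian local rings,
in each of which $I$ generates an ideal primary to the maximal ideal.
\end{Thm}

Thus an excellent Henselian local domain has strong approximation along the zero ideal,
along the ideals primary to the maximal ideal, and along no other.\\

Two elementary lemmas are collected in \S\ref{sec:systems}.
In \S\ref{sec:ultra} we approximate singular primes of $A^\wedge$ by singular primes of $A$.
This is the strategy of \cite{Rot90};
we carry it out with a flat map to an ultrapower, extending to pairs a flatness theorem of Lyu \cite[Theorem 3.2]{Lyu23}.
The positive results follow in \S\ref{sec:G}.
In \S\ref{sec:counter} we construct the counterexamples and prove Theorem \ref{thm:criterion}.
The point there is that one bad formal fiber of $S$ produces an uncountable family of singular primes over $S[[s_1,\dots,s_n]]$,
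too many to be seen by a countable subring.
Strong approximation is treated in \S\ref{sec:strong}.\\

A prime $\fp$ of $A$ is \emph{singular} if $A_\fp$ is not regular.
A Noetherian ring is \emph{J-2} if all its finite type algebras have open regular locus,
and \emph{quasi-excellent} if it is a J-2 G-ring.
The following known results are used throughout.

\begin{Fact}\label{fact}
All rings here are Noetherian.
\begin{enumerate}
\item\label{f:flat} Let $A\to B$ be a flat local map. If $B$ is regular, so is $A$.
If $A$ and the closed fiber are regular, so is $B$ \cite[Theorem 23.7]{Mat86}.
\item\label{f:test} A flat map $A\to B$ is regular if and only if, for every finite $A$-algebra $A'$ that is a domain,
no singular prime of $A'\otimes_AB$ lies over the zero ideal of $A'$.
Regular maps are stable under composition and finite type base change.
\item\label{f:G} $A$ is a G-ring if $A_\fm$ has geometrically regular formal fibers for every maximal ideal $\fm$ \cite[Theorem 32.4]{Mat86}.
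If $A$ is a G-ring, then its completion map along any ideal is regular \citestacks{0AH2},
and the Henselizations of its local rings are G-rings \citestacks{07QR}.
\item\label{f:descent} Let $A\to B$ be faithfully flat and regular. If $B$ is quasi-excellent, so is $A$.
For the G-ring property see \cite[Theorem 32.2]{Mat86};
J-2 descends by (\ref{f:flat}) and (\ref{f:test}), since a faithfully flat ring map induces a quotient map on spectra.
Complete local rings are excellent, so a semilocal G-ring is quasi-excellent.
\item\label{f:Gabber} (Gabber) If $S$ is $J$-adically complete and $S/J$ is quasi-excellent, then $S$ is quasi-excellent \cite{KS21}.
\end{enumerate}
\end{Fact}

\section{Systems of equations}\label{sec:systems}

Both lemmas of this section are standard.

\begin{Lem}\label{lem:basic}
Let $(A,I)$ be a pair.
\begin{enumerate}[label=$(\roman*)$]
\item\label{b:solv} $(A,I)$ has the approximation property if and only if every system over $A$ that is solvable in $A^\wedge$ is solvable in $A$.
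In particular, the strong approximation property implies the approximation property.
\item\label{b:hens} If $(A,I)$ has the approximation property, then it is Henselian.
In particular $I$ lies in the Jacobson radical, and $A\to A^\wedge$ is faithfully flat.
\end{enumerate}
\end{Lem}
\begin{proof}
For \ref{b:solv}, let $\hat y$ be a solution in $A^\wedge$ of a system in the unknowns $Y$.
Choose a tuple $y_0$ in $A$ congruent to $\hat y$ modulo $I^cA^\wedge$, and generators $t_j$ of $I^c$.
The system remains solvable in $A^\wedge$ after we add the equations $Y=y_0+\sum_jt_jZ_j$ in new tuples of unknowns $Z_j$.
A solution in $A$ of the enlarged system gives the required approximation.

For \ref{b:hens}, the equation $(1+a)Y=1$ is solvable in $A^\wedge$ for every $a\in I$, so $I$ lies in the Jacobson radical.
A factorization modulo $I$ of a monic polynomial into monic factors generating the unit ideal lifts to $A^\wedge$.
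Approximating the coefficients of the factors modulo $I$ lifts it to $A$.
\end{proof}

\begin{Lem}\label{lem:finite}
If $(A,I)$ has the approximation (resp.\ strong approximation) property,
then so does $(A',IA')$ for every finite $A$-algebra $A'$.
\end{Lem}
\begin{proof}
Let $e_1,\dots,e_m$ generate the $A$-module $A'$, and let $H$ be a matrix whose columns generate the relations among them.
Given a system $f_k(Y_1,\dots,Y_n)=0$ over $A'$, substitute $Y_i=\sum_jY_{ij}e_j$ and write the result as $\sum_jf_{kj}e_j$,
where the $f_{kj}$ are polynomials over $A$ in the $Y_{ij}$.
Consider the system over $A$
\[
(f_{k1},\dots,f_{km})^{\mathrm t}=HZ_k\qquad\text{for all }k,
\]
where the $Z_k$ are columns of new unknowns.
For every $A$-algebra $C$, the module $A'\otimes_AC$ is the cokernel of $H$ over $C$.
Hence the solutions of the new system in $C$ map onto the solutions of the given system in $A'\otimes_AC$, functorially in $C$.
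Now take for $C$ the rings $A$, $A^\wedge$ and $A/I^N$.
\end{proof}

\section{Approximation of singular primes}\label{sec:ultra}

Let $\cU$ be an ultrafilter on a set $X$, and let $A_\natural$ be the corresponding ultrapower of a Noetherian ring $A$.
``Almost all $x$'' means all $x$ in some member of $\cU$.
We refer to \cite{Sch10} for ultraproducts.
Taking ultraproducts is an exact functor from families of $A$-modules to $A_\natural$-modules,
and an ultraproduct vanishes if and only if almost all of its factors do.
For a finite $A$-module $M$, the ultrapower of $M$ is $M\otimes_AA_\natural$, so $A\to A_\natural$ is faithfully flat.

Let $F$ be a bounded complex of finite free $A_\natural$-modules.
Representatives of the entries of its matrices give, for almost all $x$, a complex $F_x$ of finite free $A$-modules.
By exactness, $H_i(F)$ is the ultraproduct of the finite $A$-modules $H_i(F_x)$.

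The existence statement in the next lemma is well known, cf.\ \cite[Theorem 7.1.1]{Sch10}.
For local $A$ the flatness statement is contained in \cite[Theorem 3.2]{Lyu23}, whose argument we adapt.
Faithfully flat maps into ultraproducts were obtained earlier from Artin approximation by Aschenbrenner and Schoutens \cite{AS07}.

\begin{Lem}\label{lem:flat}
Let $(A,I)$ be a pair with the approximation property, and let $B=A^\wedge$.
Then there is an $A$-algebra map $\varphi\colon B\to A_\natural$ to an ultrapower of $A$, and every such map is faithfully flat.
\end{Lem}
\begin{proof}
Let $X$ be the set of finitely generated $A$-subalgebras of $B$.
Each $C\in X$ is finitely presented, so the approximation property gives an $A$-algebra map $\rho_C\colon C\to A$.
The sets $X_b=\{C\mid b\in C\}$, for $b\in B$, have the finite intersection property, so they belong to a common ultrafilter.
Let $\varphi(b)$ be the class of $(\rho_C(b))_{C\in X_b}$. This defines an $A$-algebra map.

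Now let $\varphi$ be any such map, and put $T(N)=\Tor_1^B(N,A_\natural)$.
For flatness it suffices to show $T(B/\fP)=0$ for all primes $\fP$ of $B$.
Suppose not, let $\fP$ be maximal among the primes for which this fails, and put $N=B/\fP$.

If $IB\subseteq\fP$, then $\fP=\fp B$ with $\fp=\fP\cap A$, because $B/IB=A/I$.
Since $B$ and $A_\natural$ are flat over $A$, we get $T(N)=\Tor_1^A(A/\fp,A_\natural)=0$, a contradiction.

So there is a $t\in I$ outside $\fP$.
The module $N/tN$ is filtered by modules $B/\fP'$ with $\fP'\supsetneq\fP$, so $T(N/tN)=0$.
The exact sequence $0\to N\xrightarrow{t}N\to N/tN\to 0$ then shows $T(N)=tT(N)$.
Computing with a resolution of $N$ by finite free modules, we see that $T(N)$ is an ultraproduct of finite $A$-modules $T_x$.
As $\varphi(t)=t$, we have $T_x=tT_x$ for almost all $x$.
Since $t$ lies in the Jacobson radical of $A$, these $T_x$ vanish. Thus $T(N)=0$, again a contradiction.

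Finally, every maximal ideal of $B$ has the form $\fm B$ for a maximal ideal $\fm$ of $A$, and $\fm A_\natural\neq A_\natural$.
So $\varphi$ is faithfully flat.
\end{proof}

\begin{Lem}\label{lem:singular}
Let $(A,I)$ be a pair with the approximation property.
Let $\fq$ be a singular prime of $B=A^\wedge$, and let $f\in A$ lie outside $\fq$.
Then $A$ has a singular prime $\fp$ with $f\notin\fp$ and $\HT\fp\leq\HT\fq$.
\end{Lem}
\begin{proof}
Let $h=\HT\fq$. Using a system of parameters of $B_\fq$, we find $a_1,\dots,a_h\in B$, $g\in B\setminus\fq$ and $e\geq1$ with
\[
g\fq^e\subseteq(a_1,\dots,a_h)\subseteq\fq.
\]
Let $T=\Tor^B_{h+1}(B/\fq,B/\fq)$.
Since $B_\fq$ is not regular, $T_\fq\neq0$.
As $\fq T=0$, there is a $\tau\in T$ whose annihilator is exactly $\fq$.
Let $F$ be the part in degrees $0,\dots,h+2$ of a resolution of $B/\fq$ by finite free modules, with $F_0=B$.

Take $\varphi$ as in Lemma \ref{lem:flat}, and for $b\in B$ let $(b_x)_x$ represent $\varphi(b)$.
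Let $F_x$ be the complexes associated with $F\otimes_BA_\natural$, and write $H_0(F_x)=A/\fq_x$.
Then $\fq A_\natural$ is the ultraproduct of the ideals $\fq_x$.
Because $\varphi$ is flat, $F_x$ is exact in degrees $1,\dots,h+1$ for almost all $x$.
Therefore
\[
T\otimes_BA_\natural=H_{h+1}(F\otimes_BA_\natural/\fq A_\natural)
\]
is the ultraproduct of the modules
\[
T_x=H_{h+1}(F_x\otimes_AA/\fq_x)=\Tor^A_{h+1}(A/\fq_x,A/\fq_x).
\]
Let $(\tau_x)_x$ represent $\tau\otimes1$.
By faithful flatness, $A_\natural/\fq A_\natural$ is nonzero, $fg$ acts injectively on it,
and the annihilator of $\tau\otimes1$ is $\fq A_\natural$.
Hence the following hold for almost all $x$.
\begin{enumerate}
\item $A/\fq_x\neq0$, and $fg_x$ is a nonzerodivisor on $A/\fq_x$.
\item $g_x\fq_x^e\subseteq(a_{1,x},\dots,a_{h,x})\subseteq\fq_x$.
\item The annihilator of $\tau_x\in T_x$ is $\fq_x$.
\end{enumerate}

Fix such an $x$, and let $\fp$ be a prime minimal over $\fq_x$.
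By (1), neither $f$ nor $g_x$ is in $\fp$.
By (2), $\fp$ is then minimal over an ideal with $h$ generators, so $\HT\fp\leq h$.
By (3), $(T_x)_\fp\neq0$.
So the global dimension of $A_\fp$ exceeds its Krull dimension, and $A_\fp$ is not regular.
\end{proof}

\begin{Thm}\label{thm:J2}
Let $(A,I)$ be a pair with the approximation property.
If $A$ or $A^\wedge$ is J-2, then $A\to A^\wedge$ is regular.
\end{Thm}
\begin{proof}
Write $B=A^\wedge$.
The hypotheses pass to finite $A$-algebras by Lemma \ref{lem:finite}.
By Fact \ref{fact}(\ref{f:test}) we may thus assume that $A$ is a domain,
and we have to show that no singular prime of $B$ lies over $0$.
Suppose there is one, and choose such a prime $\fq$ of least height $h$.

If $A$ is J-2, there is a nonzero $f\in A$ with $A_f$ regular. This contradicts Lemma \ref{lem:singular}.

If $B$ is J-2, its singular locus is closed. Let $\fq_1,\dots,\fq_r$ be the generic points of that locus.
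Choose a nonzero $f\in A$ that lies in every $\fq_i$ for which $\fq_i\cap A\neq0$.
Let $\fp$ be the prime given by Lemma \ref{lem:singular}, and let $\fP$ be a prime of $B$ minimal over $\fp B$.
By flatness, $\fP\cap A=\fp$, $\HT\fP=\HT\fp\leq h$, and $\fP$ is singular.
So $\fP\supseteq\fq_i$ for some $i$.
Since $f\notin\fP$, we have $\fq_i\cap A=0$, and hence $\HT\fq_i\geq h$ by the choice of $h$.
It follows that $\fP=\fq_i$ and $\fp=0$. But the zero ideal of a domain is not singular.
\end{proof}

\section{G-rings and quasi-excellent rings}\label{sec:G}

\begin{Thm}\label{thm:G}
Let $(A,I)$ be a pair with the approximation property.
If $A^\wedge$ is a G-ring, then $A$ is a G-ring and $A\to A^\wedge$ is regular.
\end{Thm}
\begin{proof}
Write $B=A^\wedge$, and let $\fm$ be a maximal ideal of $A$.
Since $I\subseteq\fm$, the ideal $\fn=\fm B$ is maximal, and $A_\fm\to B_\fn$ induces an isomorphism of completions.
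Let $H\to H'$ be the induced map of Henselizations, and let $\widehat H$ be the common completion.
The ring $H'$ is a Henselian local G-ring.
By Popescu's theorem it has the approximation property along its maximal ideal.

Let $\varphi\colon B\to A_\natural$ be as in Lemma \ref{lem:flat}, and let $H_\natural$ be the ultrapower of $H$ for the same ultrafilter.
By {\L}o\'s's theorem, $H_\natural$ is a Henselian local ring and the diagonal map $H\to H_\natural$ is local.
The preimage of the maximal ideal under $B\to A_\natural\to H_\natural$ contains $\fm$, so it equals $\fn$.
This map therefore extends to a local map $H'\to H_\natural$.
The composite $H\to H'\to H_\natural$ is the diagonal map, because both are local and they agree on $A_\fm$.

Consequently a system over $H$ that is solvable in $\widehat H$ is solvable in $H'$, hence in $H_\natural$, hence in $H$.
So $(H,\fm H)$ has the approximation property.
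As $\widehat H$ is J-2, Theorem \ref{thm:J2} shows that $H\to\widehat H$ is regular.
The map $A_\fm\to H$ is regular, so $A_\fm\to\widehat H$ is regular too.
Both assertions now follow from Fact \ref{fact}(\ref{f:G}).
\end{proof}

\begin{Cor}\label{cor:qe}
Let $(A,I)$ be a pair with $A/I$ quasi-excellent.
Then $(A,I)$ has the approximation property if and only if it is Henselian and $A$ is quasi-excellent.
\end{Cor}
\begin{proof}
Sufficiency follows from Popescu's theorem and Fact \ref{fact}(\ref{f:G}).
Conversely, assume the approximation property.
The pair is Henselian by Lemma \ref{lem:basic}, and $A^\wedge$ is quasi-excellent by Fact \ref{fact}(\ref{f:Gabber}).
By Theorem \ref{thm:G} the faithfully flat map $A\to A^\wedge$ is regular,
so $A$ is quasi-excellent by Fact \ref{fact}(\ref{f:descent}).
\end{proof}

\begin{Cor}\label{cor:dim1}
If $(A,I)$ has the approximation property and $\dim A\leq1$, then $A\to A^\wedge$ is regular.
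\end{Cor}
\begin{proof}
By Lemma \ref{lem:finite} we may assume that $A$ is a domain.
If $I=0$, then $A^\wedge=A$. Otherwise $A/I$ is Artinian, and Corollary \ref{cor:qe} applies.
\end{proof}

\section{Pairs with non-regular completion}\label{sec:counter}

We first produce pairs with the approximation property by the L\"owenheim--Skolem method.

\begin{Lem}\label{lem:hull}
Let $B$ be a Noetherian ring that is complete for an ideal $J=(t_1,\dots,t_r)$ with $B/J$ countable.
Let $E\subseteq B$ be a countable subset.
Then there is a countable Noetherian subring $A\subseteq B$ containing $E$ and the $t_i$ such that, for $I=(t_1,\dots,t_r)A$,
the pair $(A,I)$ has the approximation property and $A^\wedge=B$.
\end{Lem}
\begin{proof}
All the rings $B/J^n$ are countable.
So there is a countable subring $A_0$ that contains $E$ and the $t_i$ and maps onto every $B/J^n$.
Given a countable subring $A_i$, there are only countably many systems over $A_i$.
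For each of them that is solvable in $B$ choose one solution, and let $A_{i+1}$ be generated over $A_i$ by the chosen solutions.
Then $A=\bigcup_iA_i$ is countable, and every system over $A$ that is solvable in $B$ is solvable in $A$.

Applied to linear equations, this gives $\fa B\cap A=\fa$ for every finitely generated ideal $\fa$ of $A$.
So ascending chains of finitely generated ideals of $A$ stabilize, and $A$ is Noetherian.
It also gives $J^n\cap A=I^n$, so $A/I^n\to B/J^n$ is bijective and $A^\wedge=B$.
The approximation property follows from Lemma \ref{lem:basic}\ref{b:solv}.
\end{proof}

\begin{Lem}\label{lem:avoid}
Let $D$ be a Noetherian domain that is complete for a nonzero ideal $\fb=(x_1,\dots,x_n)$.
Let $\Sigma$ be a countable set of nonzero elements of $D[[s_1,\dots,s_n]]$.
Then there are $\xi_i\in x_i+\fb^2$ such that $h(\xi_1,\dots,\xi_n)\neq0$ for all $h\in\Sigma$.
\end{Lem}
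\begin{proof}
The ideal $\fb^2$ is uncountable.
Indeed, for a nonzero $b\in\fb$ the sums $\sum_{j\geq2}\epsilon_jb^j$ with $\epsilon_j\in\{0,1\}$ are distinct,
since the difference of two of them is a power of $b$ times a unit.

Let $D'=D[[s_1,\dots,s_{n-1}]]$.
For $\xi\in\fb$, the substitution $s_n\mapsto s_n+\xi$ is an automorphism of $D'[[s_n]]$.
So the kernel of the evaluation map $D'[[s_n]]\to D'$ at $\xi$ is the height one prime $(s_n-\xi)$.
These primes are distinct for distinct $\xi$, and a nonzero element of a Noetherian domain lies in only finitely many height one primes.
Thus we can choose $\xi_n\in x_n+\fb^2$ so that no element of $\Sigma$ vanishes at $s_n=\xi_n$.
Repeat the argument with the image of $\Sigma$ in $D'$ to choose $\xi_{n-1}$, and so on.
\end{proof}

The next theorem is the main step.

\begin{Thm}\label{thm:nocountable}
Let $S$ be a Noetherian ring and $\fa=(x_1,\dots,x_n)$ an ideal such that the $\fa$-adic completion map of $S$ is not regular.
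Let $B=S[[s_1,\dots,s_n]]$.
Then there is a finite set $E\subseteq S$ with the following property:
if $A$ is a countable Noetherian subring of $B$ containing $E$ and $A\to B$ is faithfully flat, then $A\to B$ is not regular.
\end{Thm}
\begin{proof}
Write $s=(s_1,\dots,s_n)$.
By Fact \ref{fact}(\ref{f:test}) there are a finite $S$-algebra $S'$ that is a domain,
and a singular prime $\fP$ of its $\fa$-adic completion $S^*$, such that $\fP$ lies over the zero ideal of $S'$.
Note that $\fa S'\neq0$, as otherwise $S^*=S'$ and $\fP=0$.
Choose a presentation $S'=S[Y_1,\dots,Y_m]/(G_1,\dots,G_l)$, and let $E$ be the set of coefficients of the $G_j$.

Let $A$ be as in the statement, and put $A'=A[Y_1,\dots,Y_m]/(G_1,\dots,G_l)$. Then
\[
B':=A'\otimes_AB=S'\otimes_SB=S'[[s]].
\]
By faithful flatness, $A'$ is a countable subring of the domain $B'$.
If $A\to B$ were regular, then $A'\to B'$ would be regular.
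So it suffices to find a singular prime $\fq$ of $B'$ with $\fq\cap A'=0$.

The domain $D=S^*/\fP$ contains $S'$ and is complete for the nonzero ideal $\fa D$.
Apply Lemma \ref{lem:avoid} to the subset $A'\setminus\{0\}$ of $S'[[s]]\subseteq D[[s]]$,
and lift the resulting elements to $\xi_i\in x_i+\fa^2S^*$.
Let $C=S^*[[s]]$, and consider evaluation at $\xi=(\xi_1,\dots,\xi_n)$ and its restriction to $B'$:
\[
\Theta\colon C\to S^*,\qquad\theta\colon B'\to S^*.
\]
Put $\fQ=\Theta^{-1}(\fP)$ and $\fq=\theta^{-1}(\fP)$.
By the choice of $\xi$ we have $\fq\cap A'=0$.

It remains to show that $\fq$ is singular.
By Nakayama's lemma the $\xi_i$ generate $\fa S^*$.
Since $S^*$ is complete for this ideal and $S'$ maps onto $S^*/\fa S^*$, the map $\theta$ is surjective.
Let $K$ be its kernel.
The ring $C$ is the $(\fa,s)$-adic completion of $B'$.
So $C$ is flat over $B'$, and $C/KC$ is the $(\fa,s)$-adic completion of $B'/K$.
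Under the isomorphism $B'/K\cong S^*$, the image of the ideal $(\fa,s)$ is $\fa S^*$, so $B'/K$ is already complete.
Hence $B'/K\to C/KC$ is an isomorphism.
It follows that $\ker\Theta=KC$ and $\fQ=\fq C$.

We now have two flat local maps
\[
B'_\fq\longrightarrow C_\fQ\longleftarrow S^*_\fP,
\]
the second one coming from the inclusion $S^*\subseteq S^*[[s]]$.
The closed fiber of the first is a field.
If $B'_\fq$ were regular, then $C_\fQ$ and $S^*_\fP$ would be regular by Fact \ref{fact}(\ref{f:flat}).
This contradicts the choice of $\fP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Fact \ref{fact}(\ref{f:Gabber}) gives \ref{c:qe}$\Rightarrow$\ref{c:lift},
and Theorem \ref{thm:G} gives \ref{c:lift}$\Rightarrow$\ref{c:conv}.
Taking $J=0$ in \ref{c:lift} shows that $R$ is a G-ring, so \ref{c:lift} implies \ref{c:qe} when $R$ is semilocal.

Assume that $R$ is countable and that \ref{c:lift} fails for $(S,J)$.
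By Fact \ref{fact}(\ref{f:G}), $S$ has a maximal ideal $\fa=(x_1,\dots,x_n)$ whose completion map is not regular.
Let $B$ and $E$ be as in Theorem \ref{thm:nocountable}.
The ring $B$ is complete for the ideal $(J,s_1,\dots,s_n)$, with quotient $R$.
Lemma \ref{lem:hull} gives a pair $(A,I)$ with the approximation property
such that $A$ is countable, $E\subseteq A$, $A^\wedge=B$ and $A/I\cong R$.
The map $A\to B$ is faithfully flat by Lemma \ref{lem:basic}, so it is not regular by Theorem \ref{thm:nocountable}.
Thus \ref{c:conv} fails.
\end{proof}

Over a semilocal ring one variable is enough.

\begin{Thm}\label{thm:principal}
Let $R$ be a countable semilocal Noetherian ring that is not a G-ring.
Then there is a Noetherian ring $A$ with $R[s]\subseteq A\subseteq R[[s]]$ such that
$(A,sA)$ has the approximation property, $A^\wedge=R[[s]]$, and $A\to A^\wedge$ is not regular.
\end{Thm}
\begin{proof}
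A Noetherian ring is a G-ring if and only if its quotients by prime ideals are.
Let $\fp$ be maximal among the primes for which $R/\fp$ is not a G-ring.
The semilocal domain $R/\fp$ is not a field,
so there is an $x\in R$ whose image is a nonzero element of the Jacobson radical of $R/\fp$.
Then $R/(\fp+xR)$ is a semilocal G-ring, hence quasi-excellent.
So the $x$-adic completion of $R/\fp$ is quasi-excellent by Fact \ref{fact}(\ref{f:Gabber}).
It is faithfully flat over $R/\fp$, and by Fact \ref{fact}(\ref{f:descent}) it cannot be regular over $R/\fp$.
Therefore the $x$-adic completion map of $R$ is not regular.

Apply Lemma \ref{lem:hull} with $B=R[[s]]$, $J=sB$ and $E=R$.
The resulting map $A\to B$ is not regular, by Theorem \ref{thm:nocountable} with $S=R$ and $\fa=xR$.
\end{proof}

\begin{Cor}\label{cor:example}
For every prime $p$ there are a two-dimensional regular local $\bF_p$-algebra $A$ and a principal ideal $I$
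such that $(A,I)$ has the approximation property and $A\to A^\wedge$ is not regular.
There is also such a pair with $A$ a three-dimensional regular local $\bQ$-algebra.
\end{Cor}
\begin{proof}
In Theorem \ref{thm:principal}, $s$ is a nonzerodivisor in the Jacobson radical of $A$, and $A/sA=R$.
So if $R$ is regular local of dimension $d$, then $A$ is regular local of dimension $d+1$.

In characteristic $p$ we use the classical example $R=\bF_p(x,w^p)\cap\bF_p[[x]]$,
where $w\in\bF_p[[x]]$ is transcendental over $\bF_p(x)$.
This is a countable discrete valuation ring with fraction field $\bF_p(x,w^p)$ and completion $\bF_p[[x]]$.
It is not a G-ring, since $w^p$ is a $p$-th power in $\bF_p((x))$ but not in $\bF_p(x,w^p)$.
In characteristic zero we use Nagata's two-dimensional regular local ring with a non-reduced formal fiber
\cite[Appendix, Example 7]{Nag62}, which is countable when constructed over $\bQ$.
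\end{proof}

\begin{Rem}
By Corollary \ref{cor:dim1} there is no counterexample of dimension less than two.
A filtered colimit of smooth $A$-algebras that is Noetherian is regular over $A$.
So for the pairs above there is a system with a formal solution that can be approximated to every order,
although it does not come from a solution in any smooth $A$-algebra.
\end{Rem}

\begin{Rem}
In Theorem \ref{thm:criterion}, assuming only that $R$ is a G-ring does not give \ref{c:conv}.
Indeed, Nishimura's counterexample to the lifting problem \cite{Nis81} can be taken countable, as we now recall.

Let $R$ be the localization of $\bF_2[X_i^2,X_i^3\mid i\geq1]$ at the complement of the union of the primes $\fm_i=(X_i^2,X_i^3)$.
It is Noetherian with maximal ideals $\fm_iR$, and each nonzero element lies in only finitely many of them \cite{Hoc73}.
Its local rings are essentially of finite type over fields, so $R$ is a G-ring.
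The series $g=\sum_iX_iT^i$ has $g^2\in R[[T]]$.
Suppose $cg\in R[[T]]$ for a nonzero $c\in R[[T]]$. We may assume $c(0)\neq0$.
Then $c$ is a unit of $R_{\fm_i}[[T]]$ for some $i$, so $X_i\in R_{\fm_i}$, which is false.
Thus $g^2$ is not a square in the fraction field of $R[[T]]$.
On the other hand $X_1^2g\in R_{\fm_1}[[T]]$, so $g^2$ is a square in the generic formal fiber at $(\fm_1,T)$.
Hence $R[[T]]$ is not a G-ring, and both \ref{c:lift} and \ref{c:conv} fail for $R$.
\end{Rem}

\section{Strong approximation}\label{sec:strong}

The polynomial $P$ in the next proof is a variant of one used by Moret-Bailly \cite[Lemme 3.3]{MB07}.
Testing strong approximation on a binary form with no nontrivial zero follows the example of Spivakovsky \cite{Spi94}.

\begin{Lem}\label{lem:form}
Let $A$ be a Noetherian domain, $I$ a nonzero ideal, and $x\in A$ a nonzero element with $I+xA\neq A$.
Then there is a homogeneous polynomial $F\in A[U,V]$ with the following properties.
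\begin{enumerate}[label=$(\roman*)$]
\item\label{form:exact} If $u,v\in A$ and $F(u,v)=0$, then $v=0$.
\item\label{form:approx} For every $N\geq1$ there are $u\in A$ and $M\geq1$ with $F(u,x^M)\in I^N$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $K$ be the fraction field of $A$, and let $\fm$ be a maximal ideal containing $I+xA$.
There is a discrete valuation $\nu\colon K^\times\to\bZ$ whose valuation ring dominates $A_\fm$ \citestacks{00PH}.
Choose a nonzero $t\in I$, let $e=\nu(t)\geq1$, and put
\begin{align*}
P(T)&=T^{e+1}-x^eT-t,\\
F(U,V)&=V^{e+1}P(U/V)=U^{e+1}-x^eUV^e-tV^{e+1}.
\end{align*}

Let $z\in K^\times$.
If $\nu(z)\leq0$, then $z^{e+1}$ has strictly smaller valuation than $x^ez$ and $t$.
If $\nu(z)\geq1$, then $t$ has strictly smaller valuation than $z^{e+1}$ and $x^ez$.
In both cases $P(z)\neq0$. Also $P(0)\neq0$. This proves \ref{form:exact}.

In the ring $(A/I^N)[1/x]$, the element $P(0)=-t$ is nilpotent and $P'(0)=-x^e$ is a unit.
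By Hensel's lemma $P$ has a root in this ring, which we write as $u_0/x^{M_0}$ with $u_0\in A$.
Then $x^LF(u_0,x^{M_0})\in I^N$ for some $L\geq1$.
By homogeneity, $F(x^Lu_0,x^{M_0+L})\in I^N$. This proves \ref{form:approx}.
\end{proof}

We write $A[I^\infty]$ for the ideal of elements of $A$ killed by a power of $I$.
The zero ring counts as the empty product.

\begin{Thm}\label{thm:strong}
A pair $(A,I)$ has the strong approximation property if and only if
$\overline A=A/A[I^\infty]$ is a finite product of excellent Henselian local rings,
in each of which $I$ generates an ideal primary to the maximal ideal.
\end{Thm}
\begin{proof}
Assume that $(A,I)$ has the strong approximation property.
By Lemma \ref{lem:finite} we may replace $A$ by $\overline A$.
Then $I$ lies in no associated prime of $A$, and in particular in no minimal prime.

We claim that $A/I$ is Artinian.
Otherwise there are primes $\fp\subseteq\fq\subsetneq\fm$ with $\fp$ minimal and $I\subseteq\fq$.
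Choose $x\in\fm\setminus\fq$, and put $A'=A/\fp$.
The ideal $IA'$ is nonzero, so Lemma \ref{lem:form} gives a form $F$ over $A'$.
The pair $(A',IA')$ has the strong approximation property by Lemma \ref{lem:finite}.
Let $N$ be the integer that this property provides for the equation $F=0$ and $c=1$.
There is a solution $(u,x^M)$ modulo $I^NA'$, and it is congruent modulo $IA'$ to an exact solution.
The second coordinate of an exact solution is zero, so $x^M\in IA'\subseteq\fq/\fp$.
This contradicts the choice of $x$, and proves the claim.

The pair $(A,I)$ is Henselian, so the decomposition of $A/I$ into local rings lifts to a decomposition $A=\prod_iA_i$.
Since $I$ lies in the Jacobson radical, each $A_i$ is local and $IA_i$ is primary to its maximal ideal $\fm_i$.
By Lemmas \ref{lem:basic} and \ref{lem:finite}, $(A_i,\fm_i)$ has the approximation property.
So $A_i$ is Henselian, and it is excellent by Rotthaus's theorem \cite{Rot90}.

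Conversely, assume that $\overline A$ has the stated form.
An excellent Henselian local ring has the strong approximation property along its maximal ideal \cite{Pop86,PP75}.
The property depends only on the adic topology and is preserved by finite products, so it holds for $(\overline A,I\overline A)$.
Fix a system $f=0$ over $A$ and an integer $c\geq 1$.
By the Artin--Rees lemma we may increase $c$ so that $A[I^\infty]\cap I^c=0$.
Let $N\geq c$ be the integer for $f$ and $c$ over $\overline A$, and let $y$ be a tuple in $A$ with $f(y)\equiv0\pmod{I^N}$.
There is a solution in $\overline A$ congruent to $y$ modulo $I^c\overline A$.
Lift it to a tuple $z$ in $A$ with $z\equiv y\pmod{I^c}$.
The entries of $f(z)$ lie in $A[I^\infty]$, and they lie in $I^c$ because $f(z)\equiv f(y)\pmod{I^c}$.
Hence $f(z)=0$.
\end{proof}

\begin{Rem}
Completeness does not help.
For a field $k$, take $A=k[[x,t]]$, $I=tA$, and let $\nu$ be the order valuation.
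The proof shows that strong approximation fails for the single equation $U^2-xUV-tV^2=0$.
\end{Rem}

\end{document}
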